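\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.2in,8.5in},centering,letterpaper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sym}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\diff}{\mathsf{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Intrinsic symmetries of links and the stabilizer of a component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orientation preserving symmetries of an $n$--component link $L\subset S^3$ permute its components, giving a subgroup $\Sym(L)$ of the symmetric group $\Sym_n$. Livingston proved that $\Sym(L)$ is never the alternating group $\A_n$ when $n\ge 6$. We give a short proof by examining the symmetries that preserve one component. It uses no reembeddings, no results about finite group actions on $S^3$, and no analysis of subgroups of $SO(4)$. The same proof covers $n=5$, which answers a question of Livingston and is best possible.
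\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L=L_1\cup\dots\cup L_n$ be a link in $S^3$, and let $\diff(L)$ be the group of orientation preserving diffeomorphisms of $S^3$ that carry $L$ to itself. The permutations of the components induced by $\diff(L)$ form a subgroup $\Sym(L)\subset\Sym_n$. The problem of deciding which subgroups occur goes back to Fox and Whitten~\cite{Whitten}, whose version also records orientations. Livingston~\cite{Livingston} found the first groups that do not occur, namely $\A_n$ for $n\ge6$, and asked about $\A_5$. We give a simpler proof of his theorem, and it includes that case.

\smallskip
\noindent{\bf Theorem A.} {\it No link with $n\ge5$ components has $\Sym(L)=\A_n$.}
\smallskip

The bound cannot be lowered, since Dunfield found a four--component link with $\Sym(L)=\A_4$; see~\cite[Section 10]{Livingston}.

Recall that a transitive permutation group is {\it primitive} if its only invariant partitions are the partition with one block and the partition into singletons. Doubly transitive groups, such as $\A_n$ for $n\ge4$, are primitive. This is the only property of $\A_n$ that enters the topological argument, which proves the following.

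\smallskip
\noindent{\bf Theorem B.} {\it Suppose that $n\ge3$ and that $\Sym(L)$ is primitive. Then either $\Sym(L)=\Sym_n$, or the stabilizer of a component in $\Sym(L)$ has an abelian subgroup of index at most two.}
\smallskip

Theorem A follows at once. For $n\ge5$, a subgroup of index at most two in the stabilizer of $1$ in $\A_n$ contains every element of order three of that stabilizer. In particular it contains $(2\,3\,4)$ and $(2\,3\,5)$, which do not commute.

\smallskip
\noindent{\bf Summary of proof.} Following~\cite{Livingston}, we find a piece $C$ of the torus decomposition of the exterior of $L$ that is preserved by all symmetries. If $C$ is hyperbolic, we look at the one cusp that faces $L_1$. A symmetry preserving $L_1$ acts on the homology of that cusp by $\pm I$. Those that act by $I$ are represented by translations of the plane, and translations commute. If $C$ is Seifert fibered, a conjugate of a half twist exchanges any two given components of $L$.

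\smallskip
\noindent{\bf Earlier work.} The main saving is in the hyperbolic case. There, Livingston reembeds $C$ as a link exterior following Budney~\cite{Budney} and extends a finite group of isometries over $S^3$. He then identifies that group with a subgroup of $SO(4)$, using the geometrization of orbifolds~\cite{BLP} and Perelman's work, and determines the nonabelian simple quotients of such subgroups. The proof of Theorem~\ref{thm:hyp} replaces all of these steps. The deep results that remain are the torus decomposition, Thurston's hyperbolization of Haken manifolds, and Mostow--Prasad rigidity, each of which is also needed in~\cite{Livingston}.

The reduction to $C$ is Livingston's idea, as is the use of a half twist and an annulus twist in the Seifert fibered case. We prove both steps in shorter form. In the second, the center of $\pi_1(C)$ replaces Waldhausen's uniqueness theorem for fibrations, and a conjugation replaces the computation of attaching maps.

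The structure of cusp stabilizers is well known. For its use in studying symmetries of hyperbolic links, see for instance~\cite[Section 4]{BM}. The closest precedent for Section~\ref{sec:hyp} is the work of Ratcliffe and Tschantz~\cite{RT}, who proved a conjecture of Vogeler~\cite{Vogeler} by bounding the degree of transitivity with which the isometries of a hyperbolic $3$--manifold can permute its cusps.

\smallskip
\noindent{\bf Outline.} Section~\ref{sec:core} disposes of split links and constructs $C$. Sections~\ref{sec:hyp} and~\ref{sec:seifert} treat the two possibilities for $C$ and complete the proof. Section~\ref{sec:questions} records a further consequence and two questions.

\smallskip
\noindent{\bf Conventions.} Links are smooth and unoriented, and maps are composed from right to left. In Sections~\ref{sec:core}--\ref{sec:seifert} we assume that $n\ge3$ and that $\Sym(L)$ is primitive.

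\section{Torus decompositions and the core}\label{sec:core}

\subsection{Split links}

\begin{lemma}\label{lem:split}
If $L$ is split, then $\Sym(L)=\Sym_n$.
\end{lemma}

\begin{proof}
Write $L$ as a union of two or more non-split sublinks lying in the interiors of disjoint balls. Two components lie in different balls exactly when some sphere in $S^3\setminus L$ separates them, so this partition is invariant under $\Sym(L)$. By primitivity, each $L_i$ has its own ball $B_i$.

Given $\rho\in\Sym_n$, choose an orientation preserving diffeomorphism $r$ of $S^3$ with $r(B_i)=B_{\rho(i)}$ for all $i$. By transitivity, some orientation preserving diffeomorphism $r_i$ of $S^3$ takes $r(L_i)$ to $L_{\rho(i)}$. We may take $r_i$ to be the identity on the ball complementary to $B_{\rho(i)}$, by the disk theorem applied in $S^3\setminus L_{\rho(i)}$. Then $r_1\cdots r_n r$ lies in $\diff(L)$ and induces $\rho$.
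\end{proof}

\subsection{The core of a non-split link}

From now on $L$ is non-split, so its exterior $X$ is irreducible and has incompressible boundary. The theorems of Jaco--Shalen~\cite{JS}, Johannson~\cite{Johannson} and Thurston~\cite{Thurston} give the following; see~\cite{Budney} for an account in the setting of links.

\begin{quote}
There is a finite, possibly empty, union $\mathcal T$ of disjoint incompressible tori that cuts $X$ into pieces, each of which is Seifert fibered or has a complete hyperbolic metric of finite volume on its interior. A minimal such $\mathcal T$ is unique up to isotopy.
\end{quote}

Fix a minimal $\mathcal T$, and let $G\subset\diff(L)$ be the subgroup that preserves both $X$ and $\mathcal T$. Since tubular neighborhoods and $\mathcal T$ are unique up to isotopy, $G$ maps onto $\Sym(L)$.

\begin{lemma}\label{lem:core}
There is a $G$--invariant piece $C$ such that $L_1,\dots,L_n$ lie in distinct components of $S^3\setminus C$.
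\end{lemma}

\begin{proof}
Cut $S^3$ along $\mathcal T\cup\partial X$. Every torus separates $S^3$, so the dual graph is a finite tree, on which $G$ acts. The tubular neighborhoods of the $L_i$ give $n$ leaves. Let $Y$ be the subtree that they span, and let $c$ be its center, the common midpoint of all longest paths in $Y$. Then $G$ preserves $Y$ and fixes $c$.

The set $Y\setminus\{c\}$ has at least two components, each containing a leaf of $Y$. These components define an invariant partition of the $n$ leaves, so by primitivity each contains exactly one leaf. Thus there are $n\ge3$ components, and $c$ is a vertex of valence $n$ in $Y$. Take $C$ to be the corresponding piece.
\end{proof}

As in~\cite{Livingston}, we call $C$ the {\it core}. Let $W_i$ be the closure of the component of $S^3\setminus C$ containing $L_i$. The $W_i$ are disjoint, and $T_i=\partial W_i$ is a single incompressible torus of $\partial C$. The core may have other boundary tori as well. If $f\in G$ takes $L_i$ to $L_j$, then it takes $W_i$ to $W_j$ and $T_i$ to $T_j$.

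\section{The case of a hyperbolic core}\label{sec:hyp}

Suppose that the interior of $C$ is a finite volume quotient $\Hyp^3/\Gamma$, and identify $\pi_1(C)$ with $\Gamma$. We use two standard facts.

\begin{itemize}
\item Distinct boundary tori of $C$ determine non-conjugate subgroups of $\Gamma$. In a suitable upper half-space model, any given one of these subgroups is a rank two lattice of translations of the boundary plane $\R^2$.
\item Every automorphism of $\Gamma$ is conjugation by an isometry of $\Hyp^3$. This is Mostow--Prasad rigidity~\cite{Prasad}.
\end{itemize}

\begin{theorem}\label{thm:hyp}
If $C$ is hyperbolic, then the stabilizer of $L_1$ in $\Sym(L)$ has an abelian subgroup of index at most two.
\end{theorem}

\begin{proof}
Let $G_1\subset G$ be the stabilizer of $L_1$. An element of $G_1$ preserves each side of $T_1$, so it respects the Mayer--Vietoris splitting
\[
H_1(T_1)\cong H_1(W_1)\oplus H_1\big(\overline{S^3\setminus W_1}\big)\cong\Z\oplus\Z .
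\]
It also preserves the orientation of $T_1=\partial W_1$, and therefore acts on $H_1(T_1)$ by $\pm I$. The elements acting by $I$ form a subgroup $K\subset G_1$ of index at most two. It suffices to show that the image of $K$ in $\Sym_n$ is abelian.

Place the base point $p$ on $T_1$, and choose the model of $\Hyp^3$ so that $\Lambda=\pi_1(T_1,p)$ is a lattice of translations. For $f\in K$, use a path in $T_1$ from $p$ to $f(p)$ to define an automorphism $f_*$ of $\Gamma$. This automorphism is the identity on $\Lambda\cong H_1(T_1)$. By rigidity, $f_*$ is conjugation by an isometry that commutes with every element of $\Lambda$. Such an isometry fixes $\infty$, the only fixed point of $\Lambda$, so it acts on $\R^2$ as a similarity $x\mapsto Ax+b$. It conjugates translation by $\lambda$ to translation by $A\lambda$. Since $\Lambda$ spans $\R^2$, we have $A=I$, and the isometry is itself a translation.

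Hence $f_*$ and $g_*$ commute for all $f,g\in K$. Finally, $f_*$ permutes the distinct conjugacy classes of the subgroups $\pi_1(T_i)$ just as $f$ permutes the $L_i$. So the permutations induced by $f$ and $g$ commute.
\end{proof}

\section{The case of a Seifert fibered core}\label{sec:seifert}

The example to keep in mind is a union of Hopf fibers, where any two components are exchanged by lifting a half twist of the base sphere. In general the lift must be adjusted so that it extends over the $W_i$.

\subsection{Orienting the fibers}

Suppose that $C$ is Seifert fibered with base surface $F$. Then $F$ is orientable, since a one-sided simple closed curve avoiding the singular points would have as its preimage a Klein bottle in $S^3$. We may therefore orient the fibers coherently.

The standard presentation of $\pi_1(C)$, given in~\cite[Chapter 12]{Hempel}, shows the following. The class $h$ of a regular fiber is central and of infinite order, and $\pi_1(C)/\langle h\rangle$ is the free product of $\pi_1(F)$ with one finite cyclic group for each singular fiber.

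\begin{lemma}\label{lem:fiber}
For all $i$ and $j$, some $f\in G$ takes $L_i$ to $L_j$ and takes the class of the oriented fiber in $H_1(T_i)$ to the class of the oriented fiber in $H_1(T_j)$.
\end{lemma}

\begin{proof}
The surface $F$ has at least three boundary circles, so $\pi_1(F)$ is free of rank at least two. Thus $\pi_1(C)/\langle h\rangle$ has trivial center, and the center of $\pi_1(C)$ is $\langle h\rangle\cong\Z$. The group $G$ acts on this center, and the subgroup $G^+$ that fixes $h$ is normal of index at most two. The orbits of $G^+$ on the components of $L$ form a $G$--invariant partition with at most two blocks. Since $\Sym(L)$ is primitive and $n\ge3$, there is only one orbit.

Choose $f\in G^+$ with $f(L_i)=L_j$. It takes an oriented fiber of $T_i$ to a loop in $T_j$ representing the central element $h$. Because $\pi_1(T_j)$ injects into $\pi_1(C)$, this loop is homotopic in $T_j$ to an oriented fiber.
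\end{proof}

\subsection{Conjugating a half twist}

\begin{theorem}\label{thm:seifert}
If $C$ is Seifert fibered, then $\Sym(L)=\Sym_n$.
\end{theorem}

\begin{proof}
The numbering of the components is arbitrary, so it suffices to realize the transposition $(1\,2)$. Let $f$ be given by Lemma~\ref{lem:fiber}, with $f(L_1)=L_2$.

Join the boundary circles of $F$ lying under $T_1$ and $T_2$ by an embedded arc that avoids the singular points. A thin neighborhood of the arc and the two circles is a pair of pants $P$. Its preimage in $C$ is a product $Q=P\times S^1$, bounded by $T_1$, $T_2$ and a third torus $T_0$.

View $P$ as a round disk with two symmetrically placed holes, which correspond to $T_1$ and $T_2$. The half twist of $P$ rotates a smaller concentric disk containing both holes through the angle $\pi$, and tapers to the identity near the outer circle. Let $s\colon Q\to Q$ be its product with the identity of $S^1$. Then $s$ exchanges $T_1$ and $T_2$, is an involution on $T_1\cup T_2$, and is the identity near $T_0$.

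The map $fs\colon T_2\to T_2$ preserves orientation and fixes the class of the oriented fiber. It is therefore isotopic to a power of the Dehn twist along a fiber. It follows that $fs$ extends to a diffeomorphism $u$ of $Q$ that is the identity on $T_1$: take the corresponding power of the twist along a vertical annulus from $T_2$ to $T_0$, and insert the isotopy in a collar of $T_2$.

Like $s$, the conjugate $usu^{-1}$ is the identity near $T_0$ and is an involution on $T_1\cup T_2$. On $T_1$ we have
\[
usu^{-1}=us=fs^2=f,
\]
and so on $T_2$ we have $usu^{-1}=f^{-1}$. Consequently the maps
\[
f \text{ on } W_1,\qquad f^{-1}\text{ on } W_2,\qquad usu^{-1}\text{ on } Q,\qquad \text{the identity elsewhere}
\]
fit together to form an orientation preserving homeomorphism of $S^3$. After smoothing in a collar of $T_1\cup T_2$, it is an element of $\diff(L)$ that exchanges $L_1$ and $L_2$ and fixes the other components.
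\end{proof}

This completes the proof of Theorem B, and hence of Theorem A. A split link is covered by Lemma~\ref{lem:split}. A non-split link has a core by Lemma~\ref{lem:core}, and then Theorem~\ref{thm:hyp} or Theorem~\ref{thm:seifert} applies.

\section{A consequence and two questions}\label{sec:questions}

Theorem B excludes other groups as well, among them the Mathieu groups in their usual actions.

\begin{corollary}
If $L$ has $n\ge3$ components and $\Sym(L)$ is triply transitive, then $\Sym(L)=\Sym_n$.
\end{corollary}

\begin{proof}
Suppose not. Then $n\ge5$, since for $n\le4$ the only triply transitive group is $\Sym_n$. The stabilizer $H$ of a component is doubly transitive on the remaining $n-1$ components, and by Theorem B it has an abelian subgroup $H_0$ of index at most two. The orbit argument of Lemma~\ref{lem:fiber} shows that $H_0$ is transitive on those components. A transitive abelian permutation group is regular, so $|H_0|=n-1$. Thus $(n-1)(n-2)\le|H|\le2(n-1)$, contradicting $n\ge5$.
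\end{proof}

\begin{enumerate}
\item Which of the primitive groups permitted by Theorem B are realized by links? The method of~\cite{Livingston} gives further restrictions here, because it constrains the whole group when the core is hyperbolic.
\item Can Theorem A be proved without hyperbolization?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, {\it Geometrization of 3-dimensional orbifolds}, Ann. of Math. (2) {\bf 162} (2005), 195--290.

\bibitem{BM} A.~Bruno and M.~Mecchia, {\it On quotient orbifolds of hyperbolic 3-manifolds of genus two}, arXiv:1411.0914.

\bibitem{Budney} R.~Budney, {\it JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. (2) {\bf 52} (2006), 319--359.

\bibitem{Hempel} J.~Hempel, {\it 3-Manifolds}, Ann. of Math. Studies, vol.~86, Princeton University Press, 1976.

\bibitem{JS} W.~Jaco and P.~Shalen, {\it Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no.~220.

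\bibitem{Johannson} K.~Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math., vol.~761, Springer, 1979.

\bibitem{Livingston} C.~Livingston, {\it Intrinsic symmetry groups of links}, Algebr. Geom. Topol. {\bf 23} (2023), no.~5. Section numbers refer to arXiv:2110.03502.

\bibitem{Prasad} G.~Prasad, {\it Strong rigidity of $\mathbf Q$-rank 1 lattices}, Invent. Math. {\bf 21} (1973), 255--286.

\bibitem{RT} J.~G. Ratcliffe and S.~T. Tschantz, {\it Cusp transitivity in hyperbolic 3-manifolds}, arXiv:1912.04192.

\bibitem{Thurston} W.~P. Thurston, {\it Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) {\bf 6} (1982), 357--381.

\bibitem{Vogeler} R.~Vogeler, {\it Cusp transitivity in hyperbolic 3-manifolds}, arXiv:1906.07147.

\bibitem{Whitten} W.~C. Whitten, Jr., {\it Symmetries of links}, Trans. Amer. Math. Soc. {\bf 135} (1969), 213--222.

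\end{thebibliography}

\end{document}
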